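\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pwin}{\mathbb{P}^{(\mathrm{win})}}

\title{A Short Proof of the Lower Bound for\\ Bruss' Odds Problem with Multiple Stoppings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the odds problem with $m$ stopping chances, in which a player tries to select the last success in a sequence of independent 0/1 trials.
First, we give a short proof of the lower bound of Matsui and Ano on the probability of win.
The proof is a backward induction on the given trials and needs no subdivision, Poisson embedding or passage to a limit.
Next, we bound the optimal value from above by the same computation, which shows that the secretary problem attains the lower bound asymptotically.
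Finally, we recover the limiting thresholds of the secretary problem and the fact that their sum is the limiting probability of win.
\end{abstract}

\section{Introduction.}

We revisit the lower bound on the probability of win in the odds problem with multiple stoppings. The problem has the following rules.

\begin{quote}
Independent trials $X_1,\ldots,X_N$, each a success or a failure, are shown to a player in order.
The player knows $N$ and the success probabilities.
A success can be selected only at the moment it is shown, and at most $m$ successes can be selected.
The player {\em wins} if the last success of the whole sequence is among those selected.
\end{quote}

For $m=1$, Bruss~\cite{B00,B03} found an optimal strategy and showed that it wins with probability at least $e^{-1}$ when the odds sum to at least one.
Ano, Kakinuma and Miyoshi~\cite{AKM} proved that a threshold strategy is optimal for every $m$, and obtained the asymptotic bound $e^{-1}+e^{-3/2}$ for $m=2$.

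Matsui and Ano~\cite{MA} settled the general case.
They defined numbers $\lambda_1,\lambda_2,\ldots$ by a system of polynomial equations and proved that the optimal probability of win is at least
\[
 e^{-\lambda_1}+e^{-(\lambda_1+\lambda_2)}+\cdots+e^{-(\lambda_1+\cdots+\lambda_m)}
\]
whenever the probability of no success is less than $e^{-(\lambda_1+\cdots+\lambda_m)}$.
Their proof classifies the winning sequences of a threshold strategy, subdivides the trials, and estimates elementary symmetric polynomials in the limit.
They also showed that the secretary problem of Gilbert and Mosteller~\cite{GM} attains the bound asymptotically, and that the $m$ terms above are its limiting thresholds.
Chan, Chen and Jiang~\cite{CCJ} obtained these thresholds and this value by continuous linear programming.
Grau Ribas and S\'anchez Gal\'an~\cite{GS} computed the next term of both.

The closest work is that of Ano~\cite{A26}, who reproves the lower bound with a Poisson embedding and a Bellman equation in continuous time.
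(Our comparison rests on the account of that proof in the abstract and introduction of~\cite{A26}.)
A Poisson approximation had earlier been suggested by Gnedin; see the acknowledgments in~\cite{MA}.
The functions $w_k$ used below solve the Bellman equation of the Poisson problem, and we claim no novelty for them.
Our contribution is to compare them directly with the discrete recurrence.

We answer three questions.

\smallskip\noindent
(Q1) Can the lower bound be verified on the given trials, without an auxiliary random sequence or process?

A proof by subdivision or embedding analyzes a second stopping problem and then transfers a strategy back to the first.
We replace the second problem and the transfer by the single computation~(\ref{step}), whose last step uses only that a function is non-decreasing.
This gives an explicit deterministic strategy and a sharp bound for every value of the probability of no success (Theorem~\ref{main}).

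\smallskip\noindent
(Q2) Why are the numbers $\lambda_k$ positive?

They are the gaps between the points at which certain truncated iterated integrals first reach $1$.
The system that defines them is Taylor's formula for these integrals (Theorem~\ref{constants}).

\smallskip\noindent
(Q3) Does the secretary problem need a separate asymptotic analysis?

It does not. Bounding the slack in~(\ref{step}) gives its value to within $(\ln N)/N$, and the limiting thresholds follow (Theorems~\ref{secvalue} and~\ref{secthreshold}).

\smallskip
None of the proofs below relies on a result of the papers cited.

\section{Threshold Strategy and Probability of Win.}

Let $p_i=\Prob[X_i=1]\in(0,1)$ be the probability of success at trial $i$, and let $q_i=1-p_i$.
For $0\le i\le N$ put
\[
 Q_i=q_{i+1}q_{i+2}\cdots q_N,\qquad t_i=-\ln Q_i .
\]
Then $0=t_N<t_{N-1}<\cdots<t_0$, and
\begin{equation}\label{mass}
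 p_iQ_i=Q_i-Q_{i-1}=\int_{t_i}^{t_{i-1}}e^{-s}\,ds .
\end{equation}

Given $i^{(m)}\le\cdots\le i^{(1)}$, the strategy ${\tt Threshold}(i^{(m)},\ldots,i^{(1)})$ acts as follows.
When $k\ge1$ chances remain, it selects a success $X_i$ if and only if $i\ge i^{(k)}$.
Let $U_k(i)$ be the probability that this strategy wins on $X_{i+1},\ldots,X_N$ when it starts there with $k$ chances.
Let $V_k(i)$ be the maximum of that probability over all strategies.
Both vanish when $k=0$ or $i=N$.

A player who selects a success $X_i$ can win in two mutually exclusive ways.
Either no further success occurs, which has probability $Q_i$, or the player wins on the later trials with the remaining chances.
Conditioning on $X_i$ therefore gives, for $k\ge1$,
\begin{align}
 U_k(i-1)&=\begin{cases}
   U_k(i) & (i<i^{(k)}),\\
   q_iU_k(i)+p_i\bigl(Q_i+U_{k-1}(i)\bigr) & (i\ge i^{(k)}),
 \end{cases}\label{recU}\\
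 V_k(i-1)&=q_iV_k(i)+p_i\max\bigl\{V_k(i),\;Q_i+V_{k-1}(i)\bigr\}.\label{recV}
\end{align}
The lower bound uses only~(\ref{recU}).

\section{Lower Bounds.}

We begin with the constants as defined in~\cite{MA}.
For a vector $(b_k,\ldots,b_1)$ of non-negative integers, write $s_j=b_k+b_{k-1}+\cdots+b_j$.
Let $\Xi_k$ be the set of such vectors for which some $k^*\in\{1,\ldots,k\}$ satisfies
\[
 s_j<k+1-j\ \ (j>k^*),\qquad s_{k^*}=k+1-k^*,\qquad b_j=0\ \ (j<k^*).
\]
The system for $(\lambda_1,\ldots,\lambda_m)$ is
\begin{equation}\label{system}
 \sum_{(b_k,\ldots,b_1)\in\Xi_k}\frac{\lambda_k^{b_k}}{b_k!}\cdots\frac{\lambda_1^{b_1}}{b_1!}=1
 \qquad(k=1,\ldots,m).
\end{equation}
The only vector in $\Xi_k$ with $b_k\ne0$ is $(1,0,\ldots,0)$.
So the $k$-th equation expresses $\lambda_k$ in terms of $\lambda_1,\ldots,\lambda_{k-1}$, and the system has exactly one solution.

To find it, define functions on $[0,\infty)$ by
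\begin{equation}\label{defh}
 h_0(t)=1,\qquad h_k(t)=\min\Bigl\{1,\ \int_0^t h_{k-1}(s)\,ds\Bigr\}\quad(k\ge1).
\end{equation}
This is a continuous analogue of the multiple sums of odds in~\cite{AKM}.
By induction, each $h_k$ is non-negative, continuous, non-decreasing and eventually equal to $1$.
Let $\Lambda_k$ be the least $t$ with $h_k(t)=1$. Then $\Lambda_0=0$, and for $k\ge1$,
\begin{equation}\label{proph}
 h_k(0)=0,\qquad h_k'=h_{k-1}\ \text{ on }[0,\Lambda_k],\qquad h_k=1\ \text{ on }[\Lambda_k,\infty),
\end{equation}
with one-sided derivatives at the endpoints.
For example, $h_1(t)=\min\{1,t\}$, and $h_2(t)$ equals $t^2/2$ on $[0,1]$ and $t-\frac12$ on $[1,\frac32]$.
One more integration gives $(\Lambda_1,\Lambda_2,\Lambda_3)=(1,\frac32,\frac{47}{24})$.

\begin{theorem}\label{constants}
The numbers $\lambda_k=\Lambda_k-\Lambda_{k-1}$ are positive and solve~{\rm(\ref{system})}.
\end{theorem}

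\begin{proof}
Since $h_1\le h_0$ and the recurrence~(\ref{defh}) preserves order, $h_k\le h_{k-1}$ for all $k\ge1$.
We have $\Lambda_0<\Lambda_1$.
If $\Lambda_{k-1}<\Lambda_k$, then $h_k<1=h_{k-1}$ between these two points, so
\[
 h_{k+1}(\Lambda_k)\le\int_0^{\Lambda_k}h_k<\int_0^{\Lambda_k}h_{k-1}=1,
\]
and hence $\Lambda_k<\Lambda_{k+1}$. Thus every $\lambda_k$ is positive.

Let $n\ge j\ge1$. On $[\Lambda_{j-1},\Lambda_j]$, (\ref{proph}) gives $h_n'=h_{n-1},\ \ldots,\ h_j'=h_{j-1}=1$.
So $h_n$ is a polynomial there, and Taylor's formula reads
\begin{equation}\label{taylor}
 h_n(\Lambda_j)=\sum_{b=0}^{n+1-j}\frac{\lambda_j^{b}}{b!}\,h_{n-b}(\Lambda_{j-1}).
\end{equation}
Expand $1=h_k(\Lambda_k)$ by~(\ref{taylor}) for $j=k,k-1,\ldots$ in turn, writing $b_j$ for the summation index at step $j$.
The terms produced at step $j$ are
\[
 \frac{\lambda_k^{b_k}}{b_k!}\cdots\frac{\lambda_j^{b_j}}{b_j!}\;h_{k-s_j}(\Lambda_{j-1}),
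 \qquad s_j\le k+1-j .
\]
If $s_j=k+1-j$, the last factor is $h_{j-1}(\Lambda_{j-1})=1$; we keep the term and set $b_{j-1}=\cdots=b_1=0$.
If $s_j<k+1-j$ and $j>1$, we expand the last factor again.
If $s_j<k+1-j$ and $j=1$, the last factor is $h_{k-s_1}(0)=0$.
The terms kept are indexed exactly by $\Xi_k$, which proves~(\ref{system}).
\end{proof}

The values $h_n(\Lambda_j)$ are the numbers $\alpha(n,j)$ in the appendix of~\cite{MA}, where~(\ref{taylor}) is derived combinatorially.
A derivative identity for the corresponding polynomials appears in~\cite{GS}.

Next, put
\[
 w_k(t)=\int_0^t e^{-s}\bigl(1-h_k(s)\bigr)\,ds\qquad(k\ge0).
\]
Note that $w_0=0$ and that $w_k$ is constant on $[\Lambda_k,\infty)$.

\begin{lemma}\label{difference}
For $k\ge1$,
\[
 w_k(t)-w_{k-1}(t)=\begin{cases}e^{-t}h_k(t)&(t\le\Lambda_k),\\ e^{-\Lambda_k}&(t\ge\Lambda_k).\end{cases}
\]
In particular, $w_m(t)=\sum_{k=1}^m e^{-\Lambda_k}$ for $t\ge\Lambda_m$.
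\end{lemma}

\begin{proof}
On $[0,\Lambda_k]$, both sides vanish at $0$ and have derivative $e^{-t}(h_{k-1}-h_k)$.
On $[\Lambda_k,\infty)$, both $w_k$ and $w_{k-1}$ are constant.
Summing over $k$ gives the last assertion.
\end{proof}

We can now prove the lower bound.
The second assertion below contains the main theorem of Matsui and Ano~\cite[Theorem~3.4]{MA}.

\begin{theorem}\label{main}
Let $i^{(k)}=\min\{i\ge1\mid t_i<\Lambda_k\}$.
Then ${\tt Threshold}(i^{(m)},\ldots,i^{(1)})$ wins with probability at least $w_m(t_0)$.
In particular, let $(\lambda_1,\ldots,\lambda_m)$ be the solution of~{\rm(\ref{system})} and suppose that
$\prod_{i=1}^Nq_i\le e^{-(\lambda_1+\cdots+\lambda_m)}$.
Then this strategy, and hence an optimal one, wins with probability at least
\[
 \sum_{k=1}^m e^{-(\lambda_1+\cdots+\lambda_k)} .
\]
\end{theorem}

\begin{proof}
We show by backward induction on $i$ that $U_k(i)\ge w_k(t_i)$ for all $0\le k\le m$.
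Both sides vanish if $i=N$ or $k=0$.
Assume the claim for some $i\ge1$, and let $k\ge1$.

If $t_i\ge\Lambda_k$, the strategy rejects $X_i$, and $U_k(i-1)=U_k(i)\ge w_k(t_i)=w_k(t_{i-1})$.

If $t_i<\Lambda_k$, we use in turn~(\ref{recU}) with the induction hypothesis, Lemma~\ref{difference}, identity~(\ref{mass}), and the fact that $h_k$ is non-decreasing:
\begin{equation}\label{step}
\begin{aligned}
 U_k(i-1)&\ge q_iw_k(t_i)+p_i\bigl(Q_i+w_{k-1}(t_i)\bigr)\\
 &=w_k(t_i)+p_iQ_i\bigl(1-h_k(t_i)\bigr)\\
 &=w_k(t_i)+\int_{t_i}^{t_{i-1}}e^{-s}\bigl(1-h_k(t_i)\bigr)\,ds\ \ge\ w_k(t_{i-1}).
\end{aligned}
\end{equation}
This completes the induction, so $U_m(0)\ge w_m(t_0)$.

By Theorem~\ref{constants}, $\lambda_1+\cdots+\lambda_k=\Lambda_k$.
The hypothesis of the second assertion thus says that $t_0\ge\Lambda_m$, and Lemma~\ref{difference} gives the stated value.
\end{proof}

\section{Secretary Problem.}

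In this section we show that the bound is tight.
We first estimate the slack in~(\ref{step}) for arbitrary trials.
For $k\ge1$, put $g_k(t)=e^{-t}+w_{k-1}(t)-w_k(t)$. By Lemma~\ref{difference},
\begin{equation}\label{gain}
 g_k(t)=\begin{cases}e^{-t}\bigl(1-h_k(t)\bigr)>0&(t<\Lambda_k),\\ e^{-t}-e^{-\Lambda_k}\le0&(t\ge\Lambda_k),\end{cases}
\end{equation}
so that $\max\{0,g_k(t)\}=e^{-t}(1-h_k(t))$ for every $t\ge0$.

\begin{lemma}\label{twosided}
Let $\varepsilon_i=\sum_{j=i+1}^Np_j^2Q_j$. For all $k\ge0$ and $0\le i\le N$,
\[
 0\le V_k(i)-w_k(t_i)\le\varepsilon_i .
\]
\end{lemma}

\begin{proof}
The left inequality is Theorem~\ref{main} applied to $X_{i+1},\ldots,X_N$.
The right one is clear if $i=N$ or $k=0$.
Assume it for some $i\ge1$ and all $k$. For $k\ge1$, (\ref{recV}) and~(\ref{mass}) give
\begin{align*}
 V_k(i-1)&\le\varepsilon_i+w_k(t_i)+p_i\max\{0,g_k(t_i)\}\\
 &=\varepsilon_i+w_k(t_{i-1})+\int_{t_i}^{t_{i-1}}e^{-s}\bigl(h_k(s)-h_k(t_i)\bigr)\,ds .
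\end{align*}
Since $h_{k-1}\le1$, we have $h_k(s)-h_k(t_i)\le s-t_i$ for $s\ge t_i$.
The integral is therefore at most $Q_i(p_i+q_i\ln q_i)$.
As $\ln q_i\le-p_i$, this is at most $p_i^2Q_i=\varepsilon_{i-1}-\varepsilon_i$.
\end{proof}

It follows that the bound $w_m(t_0)$ is sharp for every prescribed $t_0>0$.
Indeed, $\varepsilon_0\le\max_jp_j$ by~(\ref{mass}), and this tends to $0$ if $q_j=e^{-t_0/N}$ for all $j$ and $N\to\infty$.

As in~\cite{MA}, the secretary problem is the sequence $X_2,\ldots,X_N$ with $p_i=1/i$.
Its optimal probability of win is $\Pwin_N(m)=V_m(1)$.
For $1\le i\le N$ we have
\begin{equation}\label{secdata}
 Q_i=\frac iN,\qquad \varepsilon_i\le\frac1N\sum_{j=2}^N\frac1j\le\frac{\ln N}{N}.
\end{equation}

\begin{theorem}\label{secvalue}
For all $m\ge1$ and $N\ge e^{\Lambda_m}$,
\[
 0\le\Pwin_N(m)-\sum_{k=1}^me^{-\Lambda_k}\le\frac{\ln N}{N}.
\]
\end{theorem}

\begin{proof}
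Here $t_1=\ln N\ge\Lambda_m$. Apply Lemmas~\ref{difference} and~\ref{twosided} together with~(\ref{secdata}).
\end{proof}

The secretary problem has an optimal strategy of threshold form~\cite{GM,AKM}.
Our last theorem recovers the relation between thresholds and value that was indicated in~\cite{GM} and proved in~\cite{MA}.

\begin{theorem}\label{secthreshold}
Fix $m$, and for each $N$ let ${\tt Threshold}(i_N^{(m)},\ldots,i_N^{(1)})$ be optimal for the secretary problem.
Then $i_N^{(k)}/N\to e^{-\Lambda_k}$ for $k=1,\ldots,m$. Consequently,
\[
 \lim_{N\to\infty}\sum_{k=1}^m\frac{i_N^{(k)}}{N}=\lim_{N\to\infty}\Pwin_N(m).
\]
\end{theorem}

\begin{proof}
We use downward induction on $k$, assuming the limits for $k+1,\ldots,m$ (nothing is assumed when $k=m$).
Fix $x\in(e^{-\Lambda_{k+1}},1)$ with $x\ne e^{-\Lambda_k}$, and let $i=\lceil xN\rceil$.

For large $N$ we have $i_N^{(m)}<\cdots<i_N^{(k+1)}<i$.
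With positive probability, the successes up to time $i$ occur exactly at these indices.
The strategy then meets the success $X_i$ with $k$ chances left.
Being optimal, it must select $X_i$ if the quantity
\[
 G=Q_i+V_{k-1}(i)-V_k(i)
\]
is positive, and must reject $X_i$ if $G$ is negative.

By Lemma~\ref{twosided} and~(\ref{secdata}), $G\to g_k(-\ln x)$ as $N\to\infty$.
By~(\ref{gain}), this limit has the sign of $x-e^{-\Lambda_k}$.
Hence, for large $N$, we have $i_N^{(k)}\le\lceil xN\rceil$ if $x>e^{-\Lambda_k}$, and $i_N^{(k)}>\lceil xN\rceil$ if $x<e^{-\Lambda_k}$.
Letting $x$ approach $e^{-\Lambda_k}$ from both sides proves the limit.
The last assertion follows from Theorem~\ref{secvalue}.
\end{proof}

\section{Discussion.}

We proved the lower bound of Matsui and Ano, its tightness and the threshold identity from the recurrence~(\ref{defh}).
The reason behind the bound is that $w_k(-\ln Q)$ is a concave function of $Q$.
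One step of the discrete optimality equation moves along a tangent to this function, and so stays above it.
The gap at each step is of second order in $p_i$, and the sum of these gaps vanishes in the limit for the secretary problem.

\end{document}
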